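\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Instability of conformally Kähler, Einstein metrics: a short proof]{A short proof of the instability of conformally Kähler, Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biquard and Ozuch proved that a conformally Kähler, Einstein $4$-manifold which is not half-conformally flat is unstable, provided it is compact with positive scalar curvature or is one of the known ALF gravitational instantons. We give a short proof which treats both cases together. It consists essentially in completing two squares, and it requires neither conformally covariant operators nor Fredholm theory on weighted spaces.
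\end{abstract}

\maketitle

\section*{Introduction}

An Einstein metric, $\Ric=\lambda g$, is \emph{unstable} when the second variation of the Hilbert-Einstein functional is positive on some trace-free and divergence-free (TT) tensor. Equivalently, the Lichnerowicz Laplacian $\Delta$ goes below $2\lambda$ on TT tensors. In dimension four, many of the classical Einstein metrics are conformally Kähler, and Biquard and Ozuch \cite{BO} discovered that this structure is a source of instability. The purpose of this article is to give a simpler proof of their theorem.

\begin{mthm}\label{thm:A}
Let $(M^4,g)$ be a connected Einstein manifold, $\Ric=\lambda g$, which is conformally Kähler and not half-conformally flat. Assume that either
\begin{itemize}
\item $M$ is compact and $\lambda>0$, or
\item $(M,g)$ is one of the known ALF gravitational instantons, that is, under our hypotheses, a Kerr (possibly Schwarzschild), Taub-bolt or Chen-Teo metric.
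\end{itemize}
Then $g$ is unstable. More precisely, $\Delta$ has a TT eigentensor with eigenvalue less than $\frac43\lambda$, which in the ALF case decays exponentially with all its derivatives.
\end{mthm}

The compact metrics concerned are the Kähler-Einstein del Pezzo surfaces other than $\mathbb{CP}^2$, the Page metric and the Chen-LeBrun-Weber metric \cite{LeB12}. The ALF list is complete by \cite{BG,Li}. These two classifications play no role in the proof.

We know of two earlier arguments. The original one \cite{BO} rewrites $\Delta$ by means of a Weitzenböck formula for $\Lambda_+$-valued forms, extracts from it a conformally covariant operator (first applied to stability by Delay, see \cite[Section 1]{BO}), and transports an identity from the Kähler metric to $g$. In the ALF case it also needs the asymptotics of a Killing $2$-form, and a TT projection built with the b-calculus after a toric reduction. More recently, Ozuch \cite{Oz1} proved the instability of all Ricci-flat ALF metrics which have a nonzero bounded Killing field and are not half-conformally flat. This is more general than the ALF half of Theorem \ref{thm:A}, but does not cover the compact half. It requires solving a Poisson equation with quadratic growth, constructing a twist potential, and controlling the asymptotics of both.

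Our proof stays with the metric $g$, and all its test tensors have compact support. Let $\tilde g=u^2g$ be the Kähler metric, $\tilde s$ its scalar curvature, $\omega_+$ its suitably normalized Kähler form, and $\omega_-$ a closed anti-selfdual form. After one integration by parts, completing a square gives, for $h=\chi u^{-3}\,\omega_+\circ\omega_-$,
\[
\int_M \langle\Delta h,h\rangle-\tfrac43\lambda|h|^2-\tfrac43|\delta h|^2
=\frac13\int_M\big(2u^{-2}|d\chi|^2-\tilde s\chi^2\big)|\omega_-|^2 .
\]
Since $\tilde s>0$, this is negative for $\chi=1$ in the compact case, and for a cutoff function $\chi$ in the ALF case. Completing a second square shows that $\Delta$ then has an eigenvalue below $\frac43\lambda$, and the corresponding eigentensor is automatically TT.

These two steps (Propositions \ref{prop:first} and \ref{prop:second}) are our contribution, and several of the ingredients are borrowed. The quadratic form, the tensor $u^{-3}\omega_+\circ\omega_-$, the argument for the sign of $\tilde s$ and the construction of $\omega_-$ from a Killing field all come from \cite{BO}. The unweighted tensor $\omega_+\circ\omega_-$ is a Maxwell stress tensor, and served as a test tensor on the Kerr metric in \cite{MPS}. The formula for its Laplacian (Lemma \ref{lem:product}) is \cite[Proposition 2.1]{Oz1}; it is applied in \cite{Oz1,Oz2} to situations where $|\omega_+|=|\omega_-|$. We prove everything that we take from these papers.

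Section \ref{sec:squares} contains the two computations. They are applied to compact manifolds in Section \ref{sec:compact} and to ALF manifolds in Section \ref{sec:alf}.

\section{Completing the square}\label{sec:squares}

Let $(M^4,g)$ be connected and oriented, with $\Ric=\lambda g$. Norms and integrals refer to $g$, and $(\cdot,\cdot)$, $\|\cdot\|$ are the $L^2$ product and norm. We write $\delta$ for the codifferential on forms and for the divergence $\delta h=-\sum(\nabla_{e_i}h)(e_i,\cdot)$ on symmetric tensors. The adjoint of $\delta$ on $\Sym^2_0T^*M$ is $\delta_0^*\alpha=\delta^*\alpha+\frac14(\delta\alpha)g$, where $\delta^*\alpha$ is the symmetric part of $\nabla\alpha$.

The Lichnerowicz Laplacian is defined on all tensors by
\begin{equation}\label{eq:lich}
\Delta=\nabla^*\nabla-\sum_a\xi_a\cdot R(\xi_a)\cdot{}\,,
\end{equation}
where $R$ is the curvature operator (the identity for the unit sphere) and $(\xi_a)$ is an orthonormal basis of $\Lambda^2=\mathfrak{so}(TM)$, acting by derivations. On forms it is the Hodge Laplacian $d\delta+\delta d$. Since $g$ is Einstein, it commutes with $\delta$ and $\delta_0^*$ \cite{Lic}. We set
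\[
D=\Delta-\tfrac43\lambda,\qquad Q(h)=(Dh,h)-\tfrac43\|\delta h\|^2,
\]
where $h$ is a compactly supported section of $\Sym^2_0T^*M$. For any tensor $A$ and any compactly supported function $\phi$, we have the usual localization formula
\begin{equation}\label{eq:loc}
\big(D(\phi A),\phi A\big)=\int_M\phi^2\langle DA,A\rangle+|d\phi|^2|A|^2 .
\end{equation}

We view $2$-forms as skew endomorphisms, with $|e^1\wedge e^2|=1$, and we put $|h|^2=\tr h^2$ for symmetric ones. Elements of $\Lambda_+$ commute with elements of $\Lambda_-$, each $\omega\in\Lambda_\pm$ satisfies $\omega^2=-\frac12|\omega|^2\id$, and composition is an $SO(4)$-equivariant isometry $\Lambda_+\otimes\Lambda_-\to\Sym^2_0T^*M$.

\begin{lem}\label{lem:product}
If $\omega_\pm$ are closed sections of $\Lambda_\pm$, then $H=\omega_+\circ\omega_-$ satisfies
\[
\delta H=0,\qquad \langle\Delta H,H\rangle=-\tfrac12\big\langle d|\omega_+|^2,d|\omega_-|^2\big\rangle .
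\]
\end{lem}

\begin{proof}
The forms $\omega_\pm$ are also coclosed. As $\nabla_{e_i}\omega_+$ commutes with $\omega_-$,
\[
\sum(\nabla_{e_i}H)e_i=\omega_-\sum(\nabla_{e_i}\omega_+)e_i+\omega_+\sum(\nabla_{e_i}\omega_-)e_i=0 .
\]
The Einstein condition means that $R$ preserves $\Lambda_\pm$, and $\Lambda_\pm$ acts trivially on $\Lambda_\mp$. So, for a basis $(\xi_a)$ adapted to $\Lambda_+\oplus\Lambda_-$, each term of the sum in (\ref{eq:lich}) acts on only one factor of $\Lambda_+\otimes\Lambda_-$. Hence
\[
\Delta H=\Delta\omega_+\circ\omega_-+\omega_+\circ\Delta\omega_--2\sum\nabla_{e_i}\omega_+\circ\nabla_{e_i}\omega_- .
\]
The first two terms vanish, and the inner product of the last one with $H$ is $-2\sum\langle\nabla_{e_i}\omega_+,\omega_+\rangle\langle\nabla_{e_i}\omega_-,\omega_-\rangle$.
\end{proof}

Suppose now that $\tilde g=u^2g$ is Kähler, with $u>0$, and give $M$ the complex orientation. Let $\omega_+$ be the Kähler form divided by $\sqrt2$. It is closed and selfdual, and $|\omega_+|=u^2$. The scalar curvature $\tilde s$ of $\tilde g$ is given by the Yamabe equation
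\begin{equation}\label{eq:yamabe}
6\Delta u+4\lambda u=\tilde s\,u^3 .
\end{equation}

\begin{prop}\label{prop:first}
For every closed anti-selfdual form $\omega_-$ and every $\chi\in C^\infty_c(M)$,
\begin{equation}\label{eq:first}
Q\big(\chi u^{-3}\,\omega_+\circ\omega_-\big)=\frac13\int_M\big(2u^{-2}|d\chi|^2-\tilde s\chi^2\big)|\omega_-|^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\phi=\chi u^{-3}$ and $H=\omega_+\circ\omega_-$, so that $|H|^2=u^4|\omega_-|^2$. Since $\delta H=0$ and $H^2=\frac14|H|^2\id$, we have $|\delta(\phi H)|^2=|H(\nabla\phi)|^2=\frac14|d\phi|^2|H|^2$. By (\ref{eq:loc}) and Lemma \ref{lem:product},
\[
Q(\phi H)=\int_M\Big(\tfrac23|d\phi|^2-\tfrac43\lambda\phi^2\Big)u^4|\omega_-|^2-2\phi^2u^3\big\langle du,d|\omega_-|^2\big\rangle .
\]
Integrate the last term by parts. The integrand becomes $|\omega_-|^2$ times
\[
\tfrac23u^4|d\phi|^2+4\phi u^3\langle d\phi,du\rangle+6\phi^2u^2|du|^2-\tfrac13\phi^2u^3(6\Delta u+4\lambda u).
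\]
The first three terms add up to $\frac23u^{-2}|d(u^3\phi)|^2=\frac23u^{-2}|d\chi|^2$. The last one is $-\frac13\tilde s\chi^2$ by (\ref{eq:yamabe}).
\end{proof}

The second step does not involve the Kähler metric.

\begin{prop}\label{prop:second}
Suppose that $M$ is compact, or that $g$ is complete and Ricci-flat with curvature tending to zero at infinity. If $Q(h)<0$ for some $h\in C_c^\infty(\Sym^2_0T^*M)$, then there is a smooth TT tensor $k\neq0$, with $k,\nabla k\in L^2$, such that $Dk=\mu k$ for some $\mu<0$.
\end{prop}

\begin{proof}
On $1$-forms, the Bochner formulas $\Delta=\nabla^*\nabla+\lambda$ and $2\delta\delta^*=\nabla^*\nabla+d\delta-\lambda$ give
\begin{equation}\label{eq:bochner}
\delta\delta_0^*=\tfrac34D-\tfrac14\delta d .
\end{equation}
Thus $\frac43\|\delta_0^*\alpha\|^2\le(D\alpha,\alpha)$ for compactly supported $\alpha$. Let $\beta$ be an $L^2$ $1$-form with $D\beta=\mu\beta$. Taking $\alpha=\phi\beta$, using (\ref{eq:loc}), and letting $\phi\nearrow1$ with $\sup|d\phi|\to0$, we get
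\begin{equation}\label{eq:oneforms}
\tfrac43\|\delta_0^*\beta\|^2\le\mu\|\beta\|^2 .
\end{equation}

For a compactly supported $1$-form $\alpha$, put $h'=h-\delta_0^*\alpha$. From $D\delta_0^*=\delta_0^*D$ and (\ref{eq:bochner}),
\begin{equation}\label{eq:second}
\begin{split}
(Dh',h')&=(Dh,h)-2(\delta h,D\alpha)+(\delta\delta_0^*\alpha,D\alpha)\\
&=Q(h)+\tfrac34\big\|D\alpha-\tfrac43\delta h\big\|^2-\tfrac14(\delta d\alpha,D\alpha).
\end{split}
\end{equation}
Here $(\delta d\alpha,D\alpha)\ge0$. Indeed, for $\lambda=0$ it equals $\|\delta d\alpha\|^2$, and on a compact manifold the nonnegative operators $\delta d$ and $D$ commute, so have a common eigenbasis.

The square in (\ref{eq:second}) can be made arbitrarily small. To see this, let $\beta\in L^2$ be orthogonal to all the forms $D\alpha$. Then $D\beta=0$, so $\delta_0^*\beta=0$ by (\ref{eq:oneforms}), and $(\delta h,\beta)=0$. Hence $\delta h$ lies in the $L^2$ closure of the space of the forms $D\alpha$.

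We can therefore choose $\alpha$ with $(Dh',h')<0$, so the bottom $\mu$ of the spectrum of $D$ on $\Sym^2_0T^*M$ is negative. It is an eigenvalue. This is clear for compact $M$; otherwise $D-\nabla^*\nabla$ is an endomorphism tending to zero at infinity, and the essential spectrum lies in $[0,\infty)$ by Weyl's theorem. Let $k$ be an eigentensor. It is smooth, $k,\nabla k\in L^2$, and $D\delta k=\mu\,\delta k$. By (\ref{eq:oneforms}), $\delta k=0$.
\end{proof}

\begin{rem}
The form $Q$ is twice the quadratic form of the conformally covariant operator $P$ of \cite{BO}. This explains the constants $\frac43$, but the covariance has not been used.
\end{rem}

\section{Instability of the compact metrics}\label{sec:compact}

On a TT tensor $k$, the second variation of the Hilbert-Einstein functional at fixed volume is $-\frac12(\Delta k-2\lambda k,k)$, see \cite[Chapter 4]{Bes}.

\begin{defn}
A compact Einstein manifold is \emph{unstable} if it carries a TT tensor $k$ with $(\Delta k,k)<2\lambda\|k\|^2$.
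\end{defn}

We need the following local result of Derdziński \cite{Der}: if $g$ is Einstein and $\tilde g=u^2g$ is Kähler, then $\tilde g$ is extremal, and there is a constant $c$ such that
\begin{equation}\label{eq:der}
\tilde s=cu,\qquad |W_+|=\frac{|c|}{\sqrt{24}}\,u^3 .
\end{equation}
Let us recall why. For a Kähler metric, $W_+^{\tilde g}=\tilde s\,U$, where $U$ is parallel with eigenvalues $\frac16,-\frac1{12},-\frac1{12}$. The Bianchi identity $\delta W_+=0$ for $g$ reads $\delta^{\tilde g}(u^{-1}\tilde s\,U)=0$, so $u^{-1}\tilde s$ is constant. Moreover $2(\nabla^{\tilde g}du)_0=-u\Ric_0^{\tilde g}$ is invariant under the complex structure, so the $\tilde g$-gradient of $\tilde s$ is holomorphic.

\begin{thm}\label{thm:compact}
Let $(M^4,g)$ be compact, Einstein with $\lambda>0$, conformally Kähler, and not half-conformally flat. Then $\Delta$ has a TT eigentensor with eigenvalue less than $\frac43\lambda$. In particular $g$ is unstable.
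\end{thm}

\begin{proof}
At a maximum of $u$, equation (\ref{eq:yamabe}) gives $\tilde s>0$. By (\ref{eq:der}), $\tilde s>0$ everywhere.

Next, $b_-(M)>0$. Suppose not. A Kähler metric with $\tilde s>0$ has no nonzero holomorphic $2$-form, so $b_2=b_+=1$. Then $c_1$ is a multiple of the Kähler class, and a positive one because $\tilde s>0$. So $M$ is a del Pezzo surface with $b_2=1$, that is $\mathbb{CP}^2$. By Calabi's theorem \cite{Cal}, an extremal metric on a compact complex manifold is invariant under a maximal compact connected group of automorphisms, here a conjugate of $PU(3)$. Thus $\tilde g$ is a Fubini-Study metric and $W_-=0$, a contradiction.

By Hodge theory there is a closed anti-selfdual form $\omega_-\ne0$. Taking $\chi=1$ in (\ref{eq:first}) gives a tensor $h$ with $Q(h)=-\frac13\int_M\tilde s\,|\omega_-|^2<0$, and Proposition \ref{prop:second} concludes.
\end{proof}

\begin{rem}
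One also recovers the more precise statement of \cite{BO} that, for every closed $\omega_-\neq0$, the TT part $h_0=h-\delta_0^*\alpha$ of this tensor $h$ is destabilizing. Indeed $\delta h=\delta\delta_0^*\alpha$, so (\ref{eq:bochner}) and (\ref{eq:second}) give
\[
(Dh_0,h_0)=Q(h)-\tfrac13(\delta d\alpha,\delta\delta_0^*\alpha)\le Q(h)<0,
\]
because $\delta d$ and $\delta\delta_0^*$ are nonnegative and commute.
\end{rem}

\section{Instability of the ALF metrics}\label{sec:alf}

We use the definition of \cite[Section 1]{BG}, and the notion of instability of \cite{BO}.

\begin{defn}
A complete manifold $(M^4,g)$ is \emph{ALF} if, outside a compact set, it is $(A,\infty)\times L$ with
\begin{equation}\label{eq:alf}
g_0=dr^2+r^2\gamma+\eta^2,\qquad \big|(\nabla^{g_0})^j(g-g_0)\big|_{g_0}=O(r^{-1-j})\quad(j\ge0).
\end{equation}
Here $L$ is a finite quotient of $\mathbb S^3$ or $\mathbb S^1\times\mathbb S^2$, carrying a $1$-form $\eta$ and a vector field $T$ with $\eta(T)=1$ and $T\lrcorner\,d\eta=0$, and $\gamma$ is a $T$-invariant transverse metric of curvature $1$, with $\gamma(T,\cdot)=0$.

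A Ricci-flat ALF metric is \emph{unstable} if it carries a TT tensor $k$ with $(\Delta k,k)<0$ and $|\nabla^jk|=O(r^{-1-j})$ for all $j$.
\end{defn}

An ALF metric has bounded geometry, its curvature tends to zero at infinity, and its volume form is comparable to $r^2dr\,dv_L$. We extend $r$ to a smooth positive function on $M$.

The Kerr, Taub-bolt and Chen-Teo metrics are toric ALF in the sense of \cite{BG}. This includes the property that $T$ is generated by the isometric torus action, so that it extends to a Killing field of $g$. We need no other information about them, and the second case of Theorem \ref{thm:A} follows from the next statement.

\begin{thm}\label{thm:alf}
Let $(M^4,g)$ be Ricci-flat, ALF, conformally Kähler, and not half-conformally flat. Suppose that $T$ extends to a Killing field of $g$. Then $\Delta$ has a TT eigentensor with negative eigenvalue, which decays exponentially with all its derivatives. In particular $g$ is unstable.
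\end{thm}

\begin{proof}
\emph{The conformal factor.} Since $W_+\not\equiv0$, we have $c\ne0$ in (\ref{eq:der}), so $u\to0$ at infinity. At a maximum of $u$, equation (\ref{eq:yamabe}) gives $c\geq0$. Hence $\tilde s>0$ and $\Delta u>0$ everywhere. By (\ref{eq:alf}),
\[
\Delta r^{-a}=-a(a-1)r^{-a-2}+O(r^{-a-3}),
\]
so $b=r^{-1}+r^{-3/2}$ satisfies $\Delta b<0$ on some region $\{r\ge r_0\}$. Choose $\varepsilon>0$ with $u\ge\varepsilon b$ on $\{r=r_0\}$. By the maximum principle, $u\ge\varepsilon b\ge\varepsilon/r$ on the whole region.

\emph{The anti-selfdual form.} Let $\theta=g(T,\cdot)$. For a Killing field, $\delta d\theta=2\Ric(T,\cdot)=0$. So $d\theta$ is closed and coclosed, and its anti-selfdual part $\omega_-$ is closed. Since $T\lrcorner\,d\eta=0$, we have $|\nabla^{g_0}T|=O(|d\eta|)=O(r^{-2})$. As $\theta=\eta+(g-g_0)(T,\cdot)$, it follows from (\ref{eq:alf}) that $|d\theta|=O(r^{-2})$, whence $\omega_-\in L^2$. Kostant's formula $\nabla_Yd\theta=2R(T\wedge Y)$ gives
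\[
\nabla_Y\omega_-=2W_-\big((T\wedge Y)_-\big).
\]
On the dense set where $T\neq0$, the forms $(T\wedge Y)_-$ span $\Lambda_-$. Since $W_-\not\equiv0$, we get $\omega_-\not\equiv0$.

\emph{The negative eigenvalue.} Let $\chi_\rho=\chi(r/\rho)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $\rho$, the bound $u\ge\varepsilon/r$ shows that $u^{-2}|d\chi_\rho|^2\le C$, with $C$ independent of $\rho$. By (\ref{eq:first}),
\[
3\,Q\big(\chi_\rho u^{-3}\,\omega_+\circ\omega_-\big)\le 2C\int_{r\ge\rho}|\omega_-|^2-\int_{r\le\rho}\tilde s\,|\omega_-|^2 ,
\]
which is negative for large $\rho$. Proposition \ref{prop:second} provides a TT tensor $k\ne0$ with $k,\nabla k\in L^2$ and $\Delta k=\mu k$, $\mu<0$.

\emph{The decay.} This is the standard Agmon estimate. Write $\Delta=\nabla^*\nabla+\mathcal R$. Formula (\ref{eq:loc}) with $A=k$ extends to the bounded Lipschitz function $\psi=\exp(\sigma\min(r,N))$, and gives
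\[
\int_M\psi^2\big\langle(\mathcal R-\mu)k,k\big\rangle\le\int_M|d\psi|^2|k|^2 .
\]
Outside a compact set $\mathcal R-\mu\ge\frac12|\mu|$, and $|d\psi|^2\le\frac14|\mu|\psi^2$ if $\sigma>0$ is small. So $\|\psi k\|$ is bounded independently of $N$, and $e^{\sigma r}k\in L^2$. Elliptic estimates on balls of fixed radius then give $|\nabla^jk|=O(e^{-\sigma r})$ for all $j$.
\end{proof}

\begin{exa}
For the Schwarzschild metric of mass $m$ one can take $u=r^{-1}$ and $|\omega_-|=r^{-2}$, and then $\tilde s=12m/r$. For $h=r^3\omega_+\circ\omega_-$, direct integration gives $(\Delta h,h)=8\pi^2$ and $\frac43\|\delta h\|^2=24\pi^2$. So $Q(h)=-16\pi^2=-\frac13\int_M\tilde s\,|\omega_-|^2$, in agreement with (\ref{eq:first}). Note that $(\Delta h,h)$ itself is positive: the correction made in Proposition \ref{prop:second} is needed already in this example.
\end{exa}

\end{document}
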